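\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\iso}{iso}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\newcommand{\LL}{\mathcal L}
\newcommand{\CC}{\mathbb C}

\numberwithin{equation}{section}

\begin{document}

\title{The Points of Spectral Continuity for Operators on $\ell^p$ and $c_0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be $c_0$ or $\ell^p$, $1\le p<\infty$. For every bounded operator $T$ on $X$ we determine the compact sets near which the spectrum can be confined by arbitrarily small perturbations of $T$. This gives complete descriptions of the points of continuity of the spectrum and of the spectral radius on $\LL(X)$, and of the norm closure of the nilpotent operators. For $c_0$ and for $1<p<\infty$ the answers are those found in Hilbert space by Conway and Morrel and by Apostol, Foia\c s and Voiculescu. On $\ell^1$ they involve an obstruction which the index does not detect. On $L^p[0,1]$, $1<p<\infty$, $p\neq2$, the descriptions are false.
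\end{abstract}

\maketitle

\section{Introduction}

Let $Y$ be an infinite dimensional complex Banach space and $\LL(Y)$ its algebra of bounded operators. For $T\in\LL(Y)$ write $\sigma(T)$ for the spectrum, $\iso\sigma(T)$ for the set of its isolated points, $r_\sigma(T)$ for the spectral radius, and $\sigma_e(T)$ for the spectrum of $T$ in the Calkin algebra. A small perturbation of $T$ cannot enlarge $\sigma(T)$ by much, but Kakutani's weighted shift \cite{ric60} shows that it can make $\sigma(T)$ collapse. So the map $T\mapsto\sigma(T)$ need not be continuous for the Hausdorff metric, and the basic problem is to say exactly where it is.

There are two elementary reasons for a piece of the spectrum to survive. The first concerns the open set
\[
S(T)=\{\lambda\in\CC:\lambda-T\text{ is not a norm limit of invertible operators}\},
\]
each point of which lies in the spectrum of all operators sufficiently close to $T$. The second is Newburgh's Theorem \cite[Theorem 3.4.4]{aup91}: if an open set contains a component of the spectrum of an element of a Banach algebra, then it meets the spectra of all nearby elements. This applies to $\sigma(T)$ and also to $\sigma_e(T)$.

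In separable Hilbert space there are no other reasons. Conway and Morrel \cite{conmor79} characterized the points of continuity of $\sigma$ and $r_\sigma$ there, using the approximation theorem of Apostol and Morrel \cite{apomor77}. The latter grew out of the description of the norm closure of the nilpotent operators by Apostol, Foia\c s and Voiculescu \cite{afv74}. Sufficient conditions for continuity in Banach algebras and on Banach spaces were developed by Murphy \cite{mur81} and Burlando \cite{bur88}; the survey \cite{bur94} gives an account of the problem. Necessity is a different matter, since one has to construct a destructive perturbation of an operator about which almost nothing is known. Some neighboring parts of the Hilbert space theory have been carried over to sequence spaces: quasitriangularity by Apostol \cite{apo75}, the West decomposition by Davidson and Herrero \cite{davher86}, and a form of Voiculescu's absorption theorem by Boedihardjo \cite{boe17}. To our knowledge, however, neither the points of spectral continuity nor the limits of nilpotents have been determined on $c_0$ or on any $\ell^p$ with $p\ne2$.

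Our starting point is a general discontinuity criterion of Brits \cite[Theorem 2.1]{bri11}: in a semisimple Banach algebra, if a perturbation $x+a$ by an element $a$ of the socle fills a hole of $\sigma(x)$, then the spectrum is discontinuous at $x+a$. Finite rank perturbations leave $\sigma_e(T)$ fixed, so they cannot decide the question for, say, an operator whose spectrum is an arc. We shall show how to move the essential spectrum, and this leads to a complete answer. \emph{Throughout the paper $X$ is one of the complex spaces $c_0$ or $\ell^p$, $1\le p<\infty$.}

\begin{theorem}\label{T:main}
For $T\in\LL(X)$ and a compact set $K\subset\CC$ the following are equivalent.
\begin{itemize}
\item[(a)] For every open set $O\supset K$, $T$ is a norm limit of operators whose spectra lie in $O$.
\item[(b)] $K$ contains $S(T)\cup\iso\sigma(T)$ and meets every component of $\sigma_e(T)$.
\end{itemize}
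Moreover, $T$ is a norm limit of nilpotent operators if and only if $S(T)=\emptyset$ and the sets $\sigma(T)$ and $\sigma_e(T)$ are connected and contain $0$.
\end{theorem}

If $X\neq\ell^1$, then $S(T)$ is just the set of $\lambda$ for which $\lambda-T$ is semi-Fredholm of non-zero index (Lemma~\ref{L:index}). On $\ell^1$ it can be larger (Example~\ref{E:l1}). The continuity problem is settled at once by Theorem~\ref{T:main}:

\begin{corollary}\label{C:cont}
Let $T\in\LL(X)$.
\begin{itemize}
\item[(i)] The spectrum is continuous at $T$ if and only if the union of $S(T)$, $\iso\sigma(T)$ and the one-point components of $\sigma_e(T)$ is dense in $\sigma(T)$.
\item[(ii)] The spectral radius is continuous at $T$ if and only if $r_\sigma(T)$ is the supremum of the numbers $|\lambda|$, where $\lambda\in S(T)\cup\iso\sigma(T)$, and $\dist(0,C)$, where $C$ is a component of $\sigma_e(T)$.
\end{itemize}
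\end{corollary}

\begin{proof}
The condition in (i) is sufficient by upper semicontinuity and the two observations above. Suppose it fails, and let $U$ be an open set which meets $\sigma(T)$ and misses the union in question. We claim that some open $V\subset U$ meets $\sigma(T)$ and contains no component of $\sigma_e(T)$. If not, every open $V\subset U$ meeting $\sigma(T)$ contains a component, and hence a non-empty relatively clopen subset, of $\sigma_e(T)$. We then obtain a decreasing sequence of such clopen sets with diameters tending to $0$. Their intersection is a one-point component lying in $U$, which is impossible. With $V$ as claimed, $K=\sigma(T)\setminus V$ is a proper closed subset of $\sigma(T)$ satisfying (b). By (a) the spectrum is discontinuous at $T$.

For (ii), apply Theorem~\ref{T:main} to closed disks centered at $0$. It shows that the stated supremum equals $\liminf_{T'\to T}r_\sigma(T')$.
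\end{proof}

For instance, on each of these spaces the spectrum is discontinuous at every operator whose spectrum is an arc or a circle.

The proof of Theorem~\ref{T:main} rests on complex analysis and makes no use of normal operators. Section~2 disposes of the Fredholm points. In Section~3 the part of the spectrum in a small disk is swept to the center of the disk, provided that a certain operator function is left invertible. Section~4 shows that this proviso can be met, and in Section~5 the sweep is repeated along chains of disks without any accumulation of cost.

We denote by $B(\mu,r)$ and $\overline B(\mu,r)$ the open and closed disks. For a Banach space $E$ let $E^\omega$ be the $\ell^p$-sum (the $c_0$-sum if $X=c_0$) of copies of $E$ indexed by $0,1,2,\dots$. Finite sums of copies of $X$ are normed in the same way, so that they and $X^\omega$ are isometric to $X$. By Pe\l czy\'nski's theorem every infinite dimensional complemented subspace of $X$ is isomorphic to $X$ \cite[Theorem 2.a.3]{lintza77}. The projection of $X$ which deletes the first $m$ coordinates is $Q_m$, so the essential norm is $\|U\|_e=\lim_m\|Q_mU\|$. We use standard Fredholm theory \cite{mul07}, Runge's Theorem for vector-valued functions, and the following theorem of Allan \cite{all67}: a holomorphic function from an open disk into a unital Banach algebra, all of whose values are left invertible, has a holomorphic left inverse.

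\section{Finite rank perturbations}

The first step works on any Banach space. For $\LL(Y)$ it contains the criterion of Brits, and shows that any compact part of the filled hole can be cleared again. It is a variant of Apostol's correction theorem for Hilbert space operators \cite{apo76}, and we include a proof.

\begin{lemma}\label{L:holes}
Let $T\in\LL(Y)$, and let $L$ be a compact set, disjoint from $\iso\sigma(T)$, such that $z-T$ is Fredholm of index zero for all $z\in L$. Then there are finite rank operators $F$ of arbitrarily small norm with $\sigma(T+F)\cap L=\emptyset$.
\end{lemma}

\begin{proof}
Put $d_T(z)=\dim\ker(z-T)$. By Kato's theorem \cite{kat58}, $d_T$ is locally constant on the Fredholm domain apart from a relatively closed discrete set of jumps. Moreover, at a jump $z_0$ one has $T=T_1\oplus T_2$, where $d_{T_1}$ is constant near $z_0$, and $T_2$ acts on a finite dimensional space and has spectrum $\{z_0\}$. We may enlarge $L$ to a finite union of closed disks with the same properties.

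Treating in turn the finitely many jumps in $L$, we get $T=T_1\oplus T_2$, with $T_2$ finite dimensional and $d_{T_1}$ locally constant near $L$. Since no jump in $L$ is isolated in $\sigma(T)$, we have $d_{T_1}>0$ near $\sigma(T_2)$. Choose $T_2'$ close to $T_2$, with a basis of eigenvectors $e_i$ belonging to distinct eigenvalues $\zeta_i$. Choose a small operator $b$ with $be_i\notin\ran(\zeta_i-T_1)$ for all $i$. Then $\left(\begin{smallmatrix}T_1&b\\0&T_2'\end{smallmatrix}\right)$ has the same eigenspaces as $T_1$. So we may assume that $d_T$ is locally constant near $L$.

Let $L'$ be the union of the components of $L$ on which $d_T>0$. Near a point of $L'$, where $d_T=d$ say, write $z-T=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ with $A(z)$ invertible and $D(z)$ a $d\times d$ matrix. Then $D-CA^{-1}B=0$, so the holomorphic function $\psi=(-CA^{-1}\ \ I)$ satisfies $\ker\psi(z)=\ran(z-T)$. Two such functions differ by an invertible holomorphic matrix factor. Take $x\in Y$ which lies outside $\ran(z-T)$ at one point of each component of $L'$. The locally defined functions $\psi(z)x$ then have finitely many zeros in $L'$, counted with multiplicity. If $z_0$ is one of them, then $x=(z_0-T)x'$ and $\psi(z)x=(z_0-z)\psi(z)x'$, so $x'$ has one zero fewer. Repeating this, we obtain $x$ with $x\notin\ran(z-T)$ for all $z$ near $L'$.

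The same argument for the adjoint gives a functional $\phi$ whose restriction to $\ker(z-T)$ is non-zero for all $z$ near $L'$. Put $Fy=\delta\phi(y)x$, where $\delta\ne0$. For $z$ near $L'$ the space
\[
\ker(z-T-F)=\ker(z-T)\cap\ker\phi
\]
has dimension $d_T(z)-1$, and for small $\delta$ the operator $z-T-F$ is still invertible on $L\setminus L'$. Finitely many such steps finish the proof.
\end{proof}

\section{Collapsing a disk}

Call $R\in\LL(Y)$ \emph{split} if $Y=Y'\oplus Y''$, where both summands are isomorphic to $X$ and $R$ acts on $Y'$ as a scalar. This property is invariant under similarity. We first perturb the function $z-R$, allowing the perturbation to depend on $z$. The tools are Runge approximation by invertible functions and Cartan's gluing lemma, for which see \cite{gohlei09}. The usual topological obstructions are removed by Whitehead's lemma and the Eilenberg swindle.

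\begin{lemma}\label{L:runge}
Let $R\in\LL(Y)$ be split, let $r,\tau>0$, and let $\Omega$ be an open set containing $\Sigma=\{0\}\cup(\sigma(R)\setminus B(0,r))$. There is a polynomial $F$ in $1/z$, with coefficients in $\LL(Y)$, such that $\|F(z)\|<\tau$ for $|z|=3r$ and $z-R-F(z)$ is invertible for all $z\notin\Omega$.

If $\sigma(R)\subset B(0,r)$, we can arrange that $z-R-F(z)$ is invertible for all $z\ne0$ and that its inverse has at most a pole at $0$.
\end{lemma}

\begin{proof}
We first show that, on $\CC\setminus\sigma(R)$, the function $z-R$ is a finite product of constant invertible operators and factors of the form
\begin{equation}\label{E:elem}
I+e\,n(z)(I-e),\qquad e\text{ a constant idempotent},\quad n\text{ holomorphic}.
\end{equation}
Since $R$ is split, $z-R$ is a triangular $2\times2$ matrix with invertible diagonal entries. Since also $X\cong X^\omega$, it suffices to factor $\diag(u,I,I,\dots)$ on $X^\omega$, where $u(z)$ is holomorphic and invertible. This is done by the identities
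\begin{gather*}
\diag(u,I,I,\dots)=\diag(u,u^{-1},u,u^{-1},\dots)\diag(I,u,u^{-1},u,\dots),\\
\begin{pmatrix}v&0\\0&v^{-1}\end{pmatrix}=
\begin{pmatrix}I&v\\0&I\end{pmatrix}
\begin{pmatrix}I&0\\-v^{-1}&I\end{pmatrix}
\begin{pmatrix}I&v\\0&I\end{pmatrix}
\begin{pmatrix}0&-I\\I&0\end{pmatrix},
\end{gather*}
the second being applied to $v=\diag(u,u,\dots)$.

Let $\mathbb A=\{r\le|z|\le2r\}$. Let $W\subset\Omega\cap\mathbb A$ be a compact neighborhood of $\sigma(R)\cap\mathbb A$ relative to $\mathbb A$, with $W=\emptyset$ if $\sigma(R)\cap\mathbb A=\emptyset$. Put
\[
O_1=\{|z|<2r\}\setminus W,\qquad O_2=\{|z|>r\}\setminus W,\qquad O_{12}=O_1\cap O_2.
\]
The closure of $O_{12}$ is a compact subset of $\mathbb A\setminus\sigma(R)$. On it we approximate each function $n$ in \eqref{E:elem} by a rational function whose finite poles lie in $\sigma(R)$, and we push the poles in $B(0,r)$ to $0$. Whatever $n$ is, the inverse of \eqref{E:elem} is $I-en(I-e)$. We thus obtain a rational function $\Phi$ with rational inverse, both having their finite poles in $\Sigma$, such that $(z-R)^{-1}\Phi(z)$ is as close to $I$ as we please, uniformly on $O_{12}$. Note that $\Sigma\cap O_1=\{0\}$.

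Next we glue $\Phi$ to $z-R$. Write $H^\infty$ for spaces of bounded holomorphic $\LL(Y)$-valued functions, and $H^\infty_0$ for those vanishing at infinity. Fix a smooth function $\chi$ equal to $1$ near $\{|z|\le r\}$ and to $0$ near $\{|z|\ge2r\}$. Given $f\in H^\infty(O_{12})$, extend $f\bar\partial\chi$ by zero to $\CC$ and let $g$ be its convolution with $1/(\pi z)$. Then $g$ is bounded and continuous, vanishes at infinity, and satisfies $\bar\partial g=f\bar\partial\chi$. Hence
\[
f=\bigl((1-\chi)f+g\bigr)+\bigl(\chi f-g\bigr)\in H^\infty(O_1)+H_0^\infty(O_2).
\]
So the map $(h_1,h_2)\mapsto(I+h_2)(I+h_1)^{-1}$, from a neighborhood of $0$ in $H^\infty(O_1)\times H_0^\infty(O_2)$ into $H^\infty(O_{12})$, has a surjective derivative at $0$. By Graves's theorem \cite{gra50} it takes neighborhoods of $0$ to neighborhoods of $I$. For a suitable $\Phi$ we therefore have $\Phi(I+h_1)=(z-R)(I+h_2)$ on $O_{12}$, with $h_1,h_2$ arbitrarily small. (If $O_{12}$ is empty, take $\Phi=I$ and $h_1=h_2=0$.) Define
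\[
G=\Phi(I+h_1)\ \text{ on }O_1\setminus\{0\},\qquad G=(z-R)(I+h_2)\ \text{ on }O_2.
\]
This function is holomorphic off $W\cup\{0\}$ and invertible off $W\cup\Sigma$. If $h_2$ is small enough, it has the following properties:
\begin{itemize}
\item[(1)] $z-R-G(z)$ is holomorphic at infinity and has norm less than $\tau$ on $|z|=3r$;
\item[(2)] $G$ is invertible on $\CC\setminus\Omega$, and $G^{-1}$ is bounded there.
\end{itemize}
If $\sigma(R)\subset B(0,r)$, then $W=\emptyset$ and $\Sigma=\{0\}$, and $F=z-R-G$ has all the required properties.

In general we must remove the singularities in $W$. Approximate $z-R-G$ uniformly on the compact subset $(\CC\setminus\Omega)\cup\{|z|\ge3r\}\cup\{\infty\}$ of the sphere by a rational function with poles in $W\cup\{0\}$. This preserves (1) and (2), so we may assume that $G$ is rational. Let $w_1,\dots,w_q\in W$ be its finite non-zero poles, repeated according to order, and consider the Weierstrass products
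\[
\varphi_l(z)=\prod_{i=1}^q\Bigl(1-\frac{w_i}z\Bigr)\exp\Bigl(\sum_{s=1}^l\frac{w_i^s}{sz^s}\Bigr).
\]
They have no zeros outside $W$, equal $1$ at infinity, and tend to $1$ uniformly on $|z|=3r$. For large $l$ the function $\varphi_lG$ thus satisfies (1) and (2), and $z-R-\varphi_lG$ is an entire function of $1/z$. Its power series converges uniformly on $(\CC\setminus\Omega)\cup\{|z|=3r\}$. Take for $F$ a sufficiently long partial sum.
\end{proof}

We now realize $z-R-F(z)$ as a Schur complement, much as one assigns poles by feedback in linear systems theory. Hypothesis \eqref{E:obs} below plays the part of observability. Let $E$ be isometric to $X$, and let $J_m$ be the truncated shift on $E^\omega$,
\[
J_m(y_0,y_1,\dots)=(0,y_0,\dots,y_{m-2},0,0,\dots).
\]
Given a disk $B(\mu,r)$ and an operator $a\colon Y\to E^\omega$ with components $a_0,a_1,\dots$, put
\begin{equation}\label{E:hat}
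\widehat a(z)=\sum_{j\ge0}\Bigl(\frac{z-\mu}{4r}\Bigr)^ja_j\in\LL(Y,E),\qquad z\in B(\mu,4r).
\end{equation}

\begin{theorem}\label{T:disk}
Let $R\in\LL(Y)$ be split and $a\in\LL(Y,E^\omega)$. Suppose there is a polynomial $Z$, with coefficients in $\LL(Y,E)$, such that
\begin{equation}\label{E:obs}
\widehat a(z)+Z(z)(z-R)\ \text{ is left invertible for all }z\in\overline B(\mu,3r).
\end{equation}
Let $\Omega$ be an open set containing $\{\mu\}\cup(\sigma(R)\setminus B(\mu,r))$, and let $\eta>0$. Then there are an integer $m$ and a split operator $R'$ on $E^\omega\oplus Y$ such that
\[
\sigma(R')\subset\Omega\qquad\text{and}\qquad
\left\|R'-\begin{pmatrix}\mu+4rJ_m&a\\0&R\end{pmatrix}\right\|<\eta.
\]
If $\sigma(R)\subset B(\mu,r)$, then $R'-\mu$ can be taken nilpotent.
\end{theorem}

\begin{proof}
We may assume that $\mu=0$. Write $Z=\widehat b$, where $b\colon Y\to E^\omega$ has finitely many non-zero components. For all large $m$ the operator $a'=a+4rJ_mb-bR$ is independent of $m$ and satisfies $\widehat{a'}=\widehat a+Z\cdot(z-R)$. Furthermore
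\[
\begin{pmatrix}I&-b\\0&I\end{pmatrix}
\begin{pmatrix}4rJ_m&a\\0&R\end{pmatrix}
\begin{pmatrix}I&b\\0&I\end{pmatrix}
=\begin{pmatrix}4rJ_m&a'\\0&R\end{pmatrix}.
\]
The similarity does not depend on $m$. It therefore suffices to treat the case $Z=0$, provided that $m$ can be taken arbitrarily large.

By Allan's theorem $\widehat a$ has a holomorphic left inverse $\Lambda$ near $\overline B(0,3r)$. Let $c=\max_{|z|=3r}\|\Lambda(z)\|$. Take $F$ from Lemma~\ref{L:runge}, with $\tau$ to be specified, and let $m$ be any integer exceeding its degree. Denote by $[\,\cdot\,]_-$ the principal part at $0$, and define $\beta_i\in\LL(E,Y)$ by
\[
[F\Lambda]_-=\sum_{i<m}(4r)^iz^{-i-1}\beta_i.
\]
Cauchy's estimates give $\|\beta_i\|\le3rc\tau(3/4)^i$. So the operator $\beta\colon E^\omega\to Y$, $\beta y=\sum_{i<m}\beta_iy_i$, has norm at most $12rc\tau$. Also $\|F(\infty)\|\le\tau$. If $\tau$ was chosen small enough, the operator
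\[
R'=\begin{pmatrix}4rJ_m&a\\ \beta&R+F(\infty)\end{pmatrix}
\]
satisfies the required estimate. It is split, because it annihilates all $y\in E^\omega$ with $y_0=\dots=y_{m-1}=0$. For $z\ne0$ we have
\begin{align*}
\beta(z-4rJ_m)^{-1}a&=\sum_{j\le i<m}(4r)^{i-j}z^{j-i-1}\beta_ia_j\\
&=\bigl[[F\Lambda]_-\widehat a\,\bigr]_-=[F\Lambda\widehat a\,]_-=F(z)-F(\infty).
\end{align*}
The Schur complement of $z-4rJ_m$ in $z-R'$ is therefore $z-R-F(z)$, and so $\sigma(R')\subset\Omega$. If $\sigma(R)\subset B(0,r)$, the last part of Lemma~\ref{L:runge} shows that the resolvent of $R'$ is holomorphic off $0$ and has a pole at $0$. Then $R'$ is nilpotent.
\end{proof}

\section{Left invertible perturbations}

Let $B\colon Y_1\to Y_2$ be an operator between spaces isomorphic to $X$. We call $B$ \emph{deficient} if
\[
\inf\{\|UB\|_e:U\in\LL(Y_2,X),\ \|U\|_e=1\}=0,
\]
and we write $B\in\mathcal D$ if $B$ is Fredholm or deficient. The deficient operators form a closed set. A limit of Fredholm operators which is not Fredholm is deficient, because boundary points of the invertible group of the Calkin algebra are two-sided topological divisors of zero. Consequently $\mathcal D$ is closed, and
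\begin{equation}\label{E:D}
z\notin S(T)\quad\Longrightarrow\quad z-T\in\mathcal D.
\end{equation}
Membership of $\mathcal D$ is unaffected by compact perturbations, by composition with isomorphisms, and by passing between $B$ and $I\oplus B$.

The next lemma is where the geometry of $X$ is most needed. Its point is that the bounds $2$ and $6$ do not depend on $N$.

\begin{lemma}\label{L:geom}
Let $B_1,\dots,B_N\in\LL(X)$ be deficient and let $\gamma>0$. There are operators $U_j\in\LL(X)$, $L_j\in\LL(X,X^\omega)$ and $P\in\LL(X^\omega,X)$ such that $\|U_jB_j\|\le\gamma$, $\|L_j\|\le2$, $\|P\|\le6$ and
\[
L_jU_jP=D_j:=\diag(N^{-1}I,U_j,U_j,\dots),\qquad j=1,\dots,N.
\]
\end{lemma}

\begin{proof}
Suppose first that $X\ne\ell^1$. If $\|U\|_e=1$, there are functionals $\phi_m$ of norm one with $\|\phi_mQ_mU\|\ge1/2$. The sequence $\phi_mQ_mU$ is weak$^*$ null, and $\limsup_m\|\phi_mQ_mUB_j\|\le\|UB_j\|_e$. Now the finitely supported functionals are dense in the dual of $X$. So there are finitely supported functionals $f$ of norm one, with support arbitrarily far out, for which $\|fB_j\|$ is arbitrarily small.

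Choose such functionals $f_{j,i}$, $j\le N$, $i\in\mathbb N$, with mutually disjoint supports and $\sum_i\|f_{j,i}B_j\|\le\gamma$. Choose unit vectors $g_{j,i}$ with the same supports and $f_{j,i}(g_{j,i})=1$. Put $U_jx=(f_{j,i}(x))_i$ and $V_jx=\sum_ix_ig_{j,i}$. The column formed by the $U_j$ and the row formed by the $V_j$ are contractions, and $U_jV_k=\delta_{jk}I$. The column formed by the $D_j$ is then a contraction too. If $\iota$ is an isometry of $X^\omega$ onto $X$, we may take $P=\sum_jV_j\iota D_j$ and $L_j=\iota^{-1}$.

Now let $X=\ell^1$. Here we replace disjointness by a compactness argument. Choose $U_j$ with $\|U_j\|_e=1$ and $\|U_jB_j\|_e<\gamma$. Let $\Gamma_m$ be the closure of the set of $t\in[0,\infty)^N$ for which some $x$ in the unit ball satisfies $\|Q_mU_jx\|\ge t_j$ for all $j$. These compact sets decrease to a set $\Gamma$, which contains $0$ and the standard unit vectors of $\mathbb R^N$. Fix $m_0$ so large that $\|Q_{m_0}U_jB_j\|\le\gamma$ for all $j$, and that each point of $\Gamma_{m_0}$ is coordinatewise within $1/N$ of a point of $\Gamma$. Replace $U_j$ by $Q_{m_0}U_j$; this does not change $\Gamma$.

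Given $t\in\Gamma$, $n\in\mathbb N$ and $\kappa>0$, there is $x\in X$ such that
\begin{equation}\label{E:hump}
\|x\|\le2,\qquad\|(I-Q_n)U_jx\|<\kappa,\qquad\|U_jx\|>t_j-\kappa\qquad(j\le N).
\end{equation}
Indeed, take $x_m$ in the unit ball with $\|Q_mU_jx_m\|>t_j-1/m$ for all $j$. Pass to a subsequence along which the vectors $(I-Q_n)U_jx_m$ converge. Then $x=x_{m'}-x_m$ will do, if $m$ is large and $m'>m$ is so large that $\|Q_{m'}U_jx_m\|+1/m'<\kappa$ for all $j$.

Let $(y_i)$ be the unit vector basis of the $\ell^1$-space $X^\omega$. We choose inductively vectors $p_i\in X$ and successive finite intervals $I_i\subset\mathbb N$. For a given $i$, the choice of $m_0$ provides $t\in\Gamma$ with $\|D_jy_i\|\le t_j+1/N$ for all $j$. Apply \eqref{E:hump} in turn to $t$ and to the $N$ standard unit vectors. Take $\kappa$ small and let $n$ increase rapidly, so that the images of the resulting $N+1$ vectors under all the $U_j$ are, up to negligible errors, supported on successive intervals beyond $I_{i-1}$. Let $I_i$ be the union of these intervals, and let $p_i$ be the sum of the vectors with weights $1,2/N,\dots,2/N$. Then $\|p_i\|\le6$. The restriction $b_{j,i}$ of $U_jp_i$ to $I_i$ has norm at least $t_j+2/N$, up to an arbitrarily small error. So we can ensure that
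\[
\|b_{j,i}\|\ge t_j+\tfrac1N\ge\|D_jy_i\|,\qquad
\|U_jp_i-b_{j,i}\|\le\tfrac1{2N}\le\tfrac12\|b_{j,i}\|.
\]

Define $Py_i=p_i$. The isometry $y_i\mapsto b_{j,i}/\|b_{j,i}\|$ has a contractive left inverse. The operator $y_i\mapsto U_jp_i/\|b_{j,i}\|$ is within $1/2$ of it, and so has a left inverse of norm at most $2$. Follow this left inverse by the contraction $y_i\mapsto D_jy_i/\|b_{j,i}\|$ to obtain $L_j$.
\end{proof}

We can now secure hypothesis \eqref{E:obs}, on several disks at once.

\begin{theorem}\label{T:left}
Let $M\cong X$ and $R\in\LL(M)$. Let $\Delta_1,\dots,\Delta_n$ be closed disks on which $z-R\in\mathcal D$, and let $\alpha_k$ be holomorphic near $\Delta_k$ with values in $\LL(M,X\oplus X)$. Then there are operators $P_1\in\LL(M,X\oplus X)$ and $P_2\in\LL(M)$ of arbitrarily small norm, and operator polynomials $Z_k$, such that
\[
\alpha_k(z)+P_1+Z_k(z)(z-R-P_2)
\]
is left invertible for all $k$ and all $z\in\Delta_k$.
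\end{theorem}

\begin{proof}
Let $\alpha_k',\alpha_k''$ be the two components of $\alpha_k$, and put
\[
A_k(z)=\begin{pmatrix}\alpha_k'(z)\\z-R\end{pmatrix}\colon M\to X\oplus M.
\]
This operator is deficient for $z\in\Delta_k$. That is clear if $z-R$ is deficient. If $z-R$ is Fredholm, with inverse $\Theta$ modulo the compact operators, then $U=(I\ \ {-\alpha_k'(z)\Theta})$ is not compact while $UA_k(z)$ is.

We claim that a single small constant perturbation makes all these operators left invertible. In proving this we may regard them, through fixed isomorphisms, as elements of $\LL(X)$. Expand each $A_k$ in its Taylor series on a disk slightly larger than $\Delta_k$, and list all the suitably rescaled coefficients in one sequence. Our family then takes the form
\[
A(c)=\sum_{i\ge1}c_iC_i,\qquad c\in\mathcal C,
\]
where $\sum_i\|C_i\|<\infty$ and $\mathcal C$ is a compact subset of $\ell^1$. Define $C\colon X\to X^\omega$ by $Cx=(x,C_1x,C_2x,\dots)$. Given $\delta>0$, choose a $\delta/8$-net $c^1,\dots,c^N$ in $\mathcal C$. Apply Lemma~\ref{L:geom} with $B_j=A(c^j)$ and $\gamma=\delta/(8N)$. If $\|c-c^j\|_1\le\delta/8$, then $U_jA(c)=HD_jC$, where
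\[
H(x_0,x_1,\dots)=NU_jB_jx_0+\sum_{i\ge1}(c_i-c_i^j)x_i,\qquad\|H\|\le\delta/4.
\]
Hence
\[
L_jU_j\bigl(A(c)+\delta PC\bigr)=(L_jH+\delta)D_jC.
\]
Here $L_jH+\delta$ is invertible. Also $D_jC$ is left invertible, since its first component is $N^{-1}I$. So $A(c)+\delta PC$ is left invertible for every $c\in\mathcal C$. As $\|\delta PC\|\le6\delta\|C\|$, the claim follows.

Absorb this perturbation into $\alpha_k'$ and $R$; this defines $P_1$ and $P_2$. By Allan's theorem there are holomorphic functions $\Lambda_1,\Lambda_2$ near $\Delta_k$ with $\Lambda_1\alpha_k'+\Lambda_2(z-R)=I$. Fix an isomorphism $\iota\colon M\to X$, and let $Z_k$ have the components $0$ and $(\iota-\alpha_k'')\Lambda_2$. Then
\[
\alpha_k+Z_k\cdot(z-R)=\begin{pmatrix}\alpha_k'\\ \iota-(\iota-\alpha_k'')\Lambda_1\alpha_k'\end{pmatrix},
\]
which has the left inverse $\iota^{-1}\bigl((\iota-\alpha_k'')\Lambda_1\ \ I\bigr)$. Finally, replace $Z_k$ by a sufficiently close Taylor polynomial.
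\end{proof}

\section{Confining the spectrum}

Collapsing a disk of radius $r$ costs about $4r$, and the number of disks we need grows as $r\to0$. The costs do not add up, because the shifts belonging to different disks can be placed on disjoint blocks of $X$.

\begin{theorem}\label{T:chain}
Let $T\in\LL(X)$. For $k=1,\dots,n$ suppose that $\mu_k-T$ is not upper semi-Fredholm, and that $z-T\in\mathcal D$ for all $z\in\Delta_k=\overline B(\mu_k,3r_k)$. Let $\Omega_0,\dots,\Omega_n$ be open sets with
\[
\Omega_0\supset\sigma(T),\qquad\Omega_k\supset\{\mu_k\}\cup\bigl(\Omega_{k-1}\setminus B(\mu_k,r_k)\bigr).
\]
Then there is $T'\in\LL(X)$ with $\|T'-T\|<5\max_kr_k$ and $\sigma(T')\subset\Omega_n$. If $\Omega_{n-1}\subset B(\mu_n,r_n)$, then $T'-\mu_n$ can be taken nilpotent.
\end{theorem}

\begin{proof}
We begin with two arbitrarily small changes to $T$. Put $\mu_0=\mu_1$, and choose labels $k(i)\in\{0,\dots,n\}$, $i\in\mathbb N$, each value occurring infinitely often. No $\mu_k-T$ is bounded below on any $Q_mX$. So there are finitely supported unit vectors $x_i$, with successive supports separated by gaps, for which $\sum_i\|(T-\mu_{k(i)})x_i\|$ is as small as we please. Let $f_i$ be a norming functional for $x_i$ with the same support. Then $\Pi x=\sum_if_i(x)x_i$ defines a projection of norm one, and $M=\ker\Pi$ is isomorphic to $X$. The range of $\Pi$ is isometrically the $\ell^p$-sum (or $c_0$-sum) of the closed spans $Y_k$ of the sets $\{x_i:k(i)=k\}$. We identify each $Y_k$ isometrically with $E^\omega$, where $E=X\oplus X\oplus X$.

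The first change is to subtract from $T$ the small compact operator
\[
x\mapsto\sum_if_i(x)(T-\mu_{k(i)})x_i.
\]
The hypotheses are preserved, and $T$ now acts on $Y_k$ as the scalar $\mu_k$. Put $\pi=I-\Pi$ and $R=\pi T|_M$. For $z\notin\{\mu_1,\dots,\mu_n\}$ the operator $z-T$ equals $I\oplus(z-R)$ up to invertible factors. Hence $\sigma(R)\subset\sigma(T)\subset\Omega_0$. Since $\mathcal D$ is closed, it also follows that $z-R\in\mathcal D$ on all of each $\Delta_k$.

Let $X_k=Y_k\oplus\dots\oplus Y_0\oplus M$, so that $X_n=X$. For $k\ge1$ let $a^k\colon X_{k-1}\to Y_k$ be the corresponding block of $T$, and form $\widehat{a^k}$ as in \eqref{E:hat}, relative to $B(\mu_k,r_k)$. At this stage $a^k$ vanishes on $Y_{k-1}\oplus\dots\oplus Y_0$. Let $\alpha_k$ consist of the first two of the three components of $\widehat{a^k}|_M$, and take $P_1,P_2,Z_k$ from Theorem~\ref{T:left}. Choose also isomorphisms $\iota_k\colon Y_{k-1}\oplus\dots\oplus Y_0\to X$ of small norm. The second change is to replace $R$ by $R+P_2$, and to add to $a^k_0\colon X_{k-1}\to E$ the operator
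\[
x\mapsto(P_1\pi x,\ \iota_k\Pi x)\in(X\oplus X)\oplus X.
\]
We keep the same notation, and we take the change so small that $\sigma(R)\subset\Omega_0$ still holds. Regard $Z_k$ as mapping into $E$, with third component zero. Then
\begin{equation}\label{E:stable}
\widehat{a^k}(z)+Z_k(z)(z-R)\pi\colon X_{k-1}\to E\quad\text{is left invertible for }z\in\Delta_k.
\end{equation}
Indeed, this operator is block triangular, and its diagonal blocks are $\iota_k$ and the left invertible operator given by Theorem~\ref{T:left}.

Fix a small $\eta>0$. We construct split operators $T_k\in\LL(X_k)$ and integers $m_k$ such that $\sigma(T_k)\subset\Omega_k$ and, for $k\geq1$,
\begin{equation}\label{E:step}
\left\|T_k-\begin{pmatrix}\mu_k+4r_kJ_{m_k}&a^k\\0&T_{k-1}\end{pmatrix}\right\|<\eta.
\end{equation}
Let $T_0$ be the compression of $T$ to $Y_0\oplus M$. It is split, its spectrum lies in $\Omega_0$, and $\pi T_0=R\pi$. Suppose that $T_0,\dots,T_{k-1}$ have been found. By \eqref{E:step} we have $\|\pi T_{k-1}-R\pi\|\le c\eta$ on $X_{k-1}$, where $c$ depends only on the decomposition of $X$. Now \eqref{E:stable} is stable under uniformly small perturbations, as $\Delta_k$ is compact. So if $\eta$ was chosen small enough at the outset, then
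\[
\widehat{a^k}(z)+Z_k(z)\pi\,(z-T_{k-1})
\]
is left invertible on $\Delta_k$. Theorem~\ref{T:disk}, applied to $T_{k-1}$, $a^k$ and the polynomial $Z_k\pi$, now provides $T_k$.

Put $T'=T_n$. Its spectrum lies in $\Omega_n$, and the assertion about nilpotence comes from the last part of Theorem~\ref{T:disk}. By \eqref{E:step}, $T'-T$ differs by $O(\eta)$ from
\[
\bigl(4r_nJ_{m_n}\oplus\dots\oplus4r_1J_{m_1}\oplus0\bigr)\Pi,
\]
whose norm is at most $4\max_kr_k$. Since $\eta$ and the two preliminary changes are arbitrarily small, the estimate follows.
\end{proof}

It remains to choose the disks, and the order in which they are collapsed.

\begin{proof}[Proof of Theorem~\ref{T:main}]
Assume (a). If $\lambda\notin K$, the choice $O=\CC\setminus\{\lambda\}$ shows that $\lambda\notin S(T)$. If a component of $\sigma(T)$ or of $\sigma_e(T)$ missed $K$, we could separate it from $K$ by open sets and contradict Newburgh's Theorem. This proves (b). A limit of nilpotents satisfies (a) with $K=\{0\}$. As $S(T)$ is open, the same argument shows that the conditions in the last assertion are necessary.

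Assume (b). Fix $0<r<1$ and put $O_r=\{z:\dist(z,K)<5r\}$. Choose a finite set $\mathcal M\subset\sigma_e(T)$ such that the disks $B(\mu,r/2)$, $\mu\in\mathcal M$, cover $\sigma_e(T)$. Make $\mathcal M$ a graph by joining points at distance less than $r$. The disks belonging to one component of this graph cut out a non-empty relatively clopen subset of $\sigma_e(T)$, which meets $K$ by (b). So every vertex is joined by a path to the set
\[
\mathcal M_0=\{\mu\in\mathcal M:\dist(\mu,K)\le3r\}.
\]
List the other vertices as $\mu_1,\dots,\mu_n$, in order of non-increasing graph distance from $\mathcal M_0$, and put
\[
r_k=r,\qquad\Omega_k=O_r\cup\bigcup_{l>k}B(\mu_l,r).
\]
Each $\mu_k$ is adjacent to a point of $\mathcal M_0$ or to some $\mu_l$ with $l>k$. In either case $\mu_k\in\Omega_k$, and so $\Omega_k\supset\{\mu_k\}\cup(\Omega_{k-1}\setminus B(\mu_k,r))$.

The set $\Omega_0$ contains $K\cup\sigma_e(T)$. Hence the compact set $L=\overline B(0,\|T\|+1)\setminus\Omega_0$ misses $\iso\sigma(T)$. For $z\in L$ the operator $z-T$ is Fredholm and a limit of invertible operators, so it has index zero. Lemma~\ref{L:holes} gives a finite rank operator $F$ with $\|F\|<r$ and $\sigma(T+F)\subset\Omega_0$.

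The disks $\overline B(\mu_k,3r)$ miss $K$, and therefore miss $S(T)$. By \eqref{E:D} we have $z-T\in\mathcal D$ on them. Also $\mu_k-T$ is a limit of invertible operators and is not Fredholm, so by the stability of the index it is not semi-Fredholm. Both properties pass to $T+F$. Theorem~\ref{T:chain} yields $T'$ with $\|T'-T\|<6r$ and $\sigma(T')\subset O_r$; if $n=0$, take $T'=T+F$. Letting $r\to0$ proves (a).

Finally, suppose that $S(T)=\emptyset$, and that $\sigma(T)$ and $\sigma_e(T)$ are connected and contain $0$. Then (b) holds for $K=\{0\}$. In the construction above we may append $\mu_{n+1}=0$, $r_{n+1}=5r$ and $\Omega_{n+1}=\Omega_n=B(0,5r)$. Theorem~\ref{T:chain} then gives a nilpotent operator within $26r$ of $T$.
\end{proof}

\section{The role of the index}

Except on $\ell^1$, the set $S(T)$ has the same description as in Hilbert space, and for the same reason.

\begin{lemma}\label{L:index}
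If $X\ne\ell^1$ and $T\in\LL(X)$, then $\lambda\in S(T)$ if and only if $\lambda-T$ is semi-Fredholm of non-zero index.
\end{lemma}

\begin{proof}
A semi-Fredholm operator is a limit of invertible operators precisely when its index is zero. Suppose that $B$ is not semi-Fredholm. Then neither $B$ nor its adjoint is bounded below on a closed subspace of finite codimension. Choose successive finitely supported vectors for $B$, and functionals for its adjoint, as at the start of the proof of Theorem~\ref{T:chain}. This gives projections $P,Q$ of norm one, with ranges and kernels isomorphic to $X$, such that $\|BP\|$ and $\|QB\|$ are arbitrarily small. The operator $(I-Q)B(I-P)$ is close to $B$. As a map from $PX\oplus(I-P)X$ to $(I-Q)X\oplus QX$ it has the form $\left(\begin{smallmatrix}0&*\\0&0\end{smallmatrix}\right)$. Placing small isomorphisms on the diagonal makes it invertible.
\end{proof}

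On $\ell^1$ the index formulations of Theorem~\ref{T:main} and Corollary~\ref{C:cont} are false:

\begin{example}\label{E:l1}
Let $V$ be the unilateral shift of infinite multiplicity on a separable Hilbert space $H$. Let $D$ be a countable dense subset of the unit ball of $H$ with $VD\subset D$. Define a surjection $q\colon\ell^1(D)\to H$ by $qe_d=d$, and put $T_0e_d=e_{Vd}$, so that $qT_0=Vq$. Let $J\colon\ell^1\to\ell^1(D)$ be a contraction with range $\ker q$ and infinite dimensional kernel. On $X=\ell^1(D)\oplus\ell^1\oplus\ell^1\oplus\cdots=\ell^1$ consider the contraction
\[
T(x_0,x_1,x_2,\dots)=(T_0x_0+Jx_1,x_2,x_3,\dots).
\]
Let $|z|<1$. The kernel of $z-T$ contains $(0,x,zx,z^2x,\dots)$ for every $x\in\ker J$. Its range is the closed subspace $X_z=\{y:qy_0\in(z-V)H\}$, and $X/X_z$ is isomorphic to $\ell^2$. So $z-T$ is not semi-Fredholm, and $\sigma(T)=\sigma_e(T)=\overline B(0,1)$.

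Suppose that $z-T$ were deficient. By the open mapping theorem there would be $U$ with $\|U\|_e=1$, $\|U\|\le2$ and $\|U|_{X_z}\|\le1/100$. The argument for \eqref{E:hump} gives a sequence of vectors $u_i$, $\|u_i\|\le2$, such that $\|\sum c_iUu_i\|\ge\frac12\sum|c_i|$ for all scalars $c_i$. Since $X/X_z$ is reflexive, some $u=\sum c_iu_i$ with $\sum|c_i|=1$ lies within $1/100$ of $X_z$. Then $\|Uu\|\le5/100$, a contradiction.

By \eqref{E:D}, $S(T)$ is therefore the open unit disk. The spectrum is continuous at $T$, and $T$ is not a limit of nilpotents, although no $\lambda-T$ is semi-Fredholm of non-zero index.
\end{example}

Some restriction on the space is unavoidable. The next example uses a second index, of the kind with which Douady \cite{dou65} produced a disconnected linear group.

\begin{example}
Let $1<p<\infty$, $p\ne2$, so that $L^p=L^p[0,1]$ is isomorphic to $L^p\oplus\ell^p\oplus\ell^2$. Let $U$ be the bilateral shift on $\ell^p(\mathbb Z_{<0})\oplus\ell^2(\mathbb Z_{\ge0})$, and put $T=I\oplus U$. The positive and negative powers of $U$ grow at most polynomially, and $U$ is a rank one perturbation of the direct sum of a backward and a forward shift. So $\sigma(T)=\sigma_e(T)$ is the unit circle and $S(T)=\emptyset$.

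Nevertheless the spectrum is continuous at $T$. Let $\gamma$ be a short radial segment crossing the circle at a point other than $1$, and suppose that an operator $T'$ very close to $T$ has no spectrum on $\gamma$. For $z\in\gamma$, the Schur complements of the $L^p$-entry of $z-T'$ form a continuous path of invertible operators on $\ell^p\oplus\ell^2$, uniformly close to $z-U$. All operators between $\ell^p$ and $\ell^2$ are strictly singular. So the $\ell^2$-corners of this path are Fredholm, and their index is constant. But these corners are close to $z$ minus the unilateral shift, so the index is $-1$ at the inner end of $\gamma$ and $0$ at the outer end. Thus all operators sufficiently close to $T$ have spectrum on $\gamma$, which proves continuity. In particular $T-I$ is not a limit of nilpotents, and $r_\sigma$ is continuous at $T-I$.
\end{example}

We do not know a description of the points of spectral continuity on $L^p[0,1]$ for $p\ne2$.

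\bibliographystyle{amsplain}
\begin{thebibliography}{99}

\bibitem{all67} G.R. Allan, \emph{Holomorphic vector-valued functions on a domain of holomorphy}, J. London Math. Soc. 42 (1967), 509--513.

\bibitem{apo75} C. Apostol, \emph{Quasitriangularity in Banach space}, Rev. Roumaine Math. Pures Appl. 20 (1975), 131--170.

\bibitem{apo76} C. Apostol, \emph{The correction by compact perturbation of the singular behavior of operators}, Rev. Roumaine Math. Pures Appl. 21 (1976), 155--175.

\bibitem{afv74} C. Apostol, C. Foia\c s and D. Voiculescu, \emph{On the norm-closure of nilpotents. II}, Rev. Roumaine Math. Pures Appl. 19 (1974), 549--557.

\bibitem{apomor77} C. Apostol and B.B. Morrel, \emph{On uniform approximation of operators by simple models}, Indiana Univ. Math. J. 26 (1977), 427--442.

\bibitem{aup91} B. Aupetit, \emph{A primer on spectral theory}, Springer-Verlag, New York, 1991.

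\bibitem{boe17} M.T. Boedihardjo, \emph{Similarity of operators on $l^p$}, arXiv:1706.08582.

\bibitem{bri11} R. Brits, \emph{Perturbation and spectral discontinuity in Banach algebras}, Studia Math. 203 (2011), 253--263.

\bibitem{bur88} L. Burlando, \emph{Continuity of spectrum and spectral radius in algebras of operators}, Ann. Fac. Sci. Toulouse Math. (5) 9 (1988), 5--54.

\bibitem{bur94} L. Burlando, \emph{Continuity of spectrum and spectral radius in Banach algebras}, Banach Center Publ. 30 (1994), 53--100.

\bibitem{conmor79} J.B. Conway and B.B. Morrel, \emph{Operators that are points of spectral continuity}, Integral Equations Operator Theory 2 (1979), 174--198.

\bibitem{davher86} K.R. Davidson and D.A. Herrero, \emph{Decomposition of Banach space operators}, Indiana Univ. Math. J. 35 (1986), 333--343.

\bibitem{dou65} A. Douady, \emph{Un espace de Banach dont le groupe lin\'eaire n'est pas connexe}, Indag. Math. 27 (1965), 787--789.

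\bibitem{gohlei09} I. Gohberg and J. Leiterer, \emph{Holomorphic operator functions of one variable and applications}, Birkh\"auser, Basel, 2009.

\bibitem{gra50} L.M. Graves, \emph{Some mapping theorems}, Duke Math. J. 17 (1950), 111--114.

\bibitem{kat58} T. Kato, \emph{Perturbation theory for nullity, deficiency and other quantities of linear operators}, J. Analyse Math. 6 (1958), 261--322.

\bibitem{lintza77} J. Lindenstrauss and L. Tzafriri, \emph{Classical Banach spaces I}, Springer-Verlag, Berlin, 1977.

\bibitem{mul07} V. M\"uller, \emph{Spectral theory of linear operators and spectral systems in Banach algebras}, 2nd ed., Birkh\"auser, Basel, 2007.

\bibitem{mur81} G.J. Murphy, \emph{Continuity of the spectrum and spectral radius}, Proc. Amer. Math. Soc. 82 (1981), 619--621.

\bibitem{ric60} C.E. Rickart, \emph{General theory of Banach algebras}, Van Nostrand, 1960.

\end{thebibliography}

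\end{document}
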